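\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Hypotheses}{Hypotheses}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathsf M}
\newcommand{\Ball}{\mathcal B}

\title[Photo-acoustic inversion in rough absorbing media]{Simultaneous determination of optical and acoustical properties of rough absorbing media using one plasmonic nanoparticle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A plasmonic nanoparticle is moved through a body $\Omega$, and the photo-acoustic pressure is recorded at one point of $\partial\Omega$ for a band of incident frequencies. Ghandriche and Sini recovered the sound speed, the mass density and the permittivity from these data when the acoustic coefficients are smooth, the geodesics are unique, and the absorption of the body vanishes with the size of the particle. We prove uniqueness without any of these three assumptions. The speed and the density are only measurable, with positive upper and lower bounds, and the complex permittivity is piecewise Lipschitz with absorption of any size. The particle is a generic smooth body of revolution with a generic axis. The recording time is the largest travel time from the receiver, and no shorter time suffices. The proof uses an expansion of the pressure that includes the heating of the background, the accumulation point of the plasmonic resonances, and a weak eikonal equation valid for measurable coefficients.
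\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{The mathematical model}
In photo-acoustic imaging, absorbed light heats a tissue and the resulting sound is recorded outside. An injected nanoparticle adds a heat source at a known position. We use the model of \cite{GS}, in which the pressure solves
\begin{equation}\label{wave}
\partial_t^2p-c^2\rho\,\div(\rho^{-1}\nabla p)=0,\qquad p(\cdot,0)=\Im(\varepsilon)|E|^2,\qquad \partial_tp(\cdot,0)=0
\end{equation}
in $\R^3$. A known factor in the initial pressure has been dropped. The electric field solves
\begin{equation}\label{maxwell}
\curl\curl E-\kappa\varepsilon E=0\ \text{ in }\R^3,\qquad \kappa:=\omega^2\mu,\qquad E-E^i\ \text{outgoing}.
\end{equation}
Here $E^i(y)=d\,e^{i\omega\sqrt{\mu\epsilon_\infty}\,y\cdot\vartheta}$, the orthogonal unit vectors $d,\vartheta$ are fixed, and $\mu,\epsilon_\infty$ are known positive constants.

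The particle is $D=z+aB\subset\Omega$, where $B$ is a smooth bounded domain and $a$ is small. The permittivity $\varepsilon$ equals that of the background, $\epsilon_0$, outside $D$. In $D$ it is given by the Lorentz model
\begin{equation}\label{lorentz}
\epsilon_p(\omega)=\epsilon_\infty\Big(1+\frac{\omega_p^2}{\omega_0^2-\omega^2-i\gamma_p\omega}\Big),\qquad \omega_p>0,\quad 0<\gamma_p<2\omega_0 .
\end{equation}
The sign of the damping is opposite to the one in \cite{GS}, so that $\Im\epsilon_p>0$ for $\omega>0$. We write $E_a,p_a$ for the fields with the particle and $E_0,p_0$ for those without it. No material parameter depends on $a$.

\begin{Hypotheses}\label{H}
The set $\Omega$ is a bounded connected domain of class $C^1$.
\begin{enumerate}
\item The functions $c$ and $\rho$ are measurable, lie between two positive constants, and equal known constants outside $\Omega$.
\item The function $\epsilon_0$ is independent of $\omega$, equals $\epsilon_\infty$ outside $\Omega$, and satisfies $\inf\Re\epsilon_0>0$ and $\sigma:=\Im\epsilon_0\ge0$. It is Lipschitz on each component of $\Omega\setminus\Sigma$, where $\Sigma$ is a finite, possibly empty, union of disjoint closed $C^1$ surfaces in $\Omega$.
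\end{enumerate}
\end{Hypotheses}
The set $\Sigma$ is unknown, and all three coefficients may jump across $\partial\Omega$.

\subsection{Integral representation of the pressure}
Fix the receiver $x\in\partial\Omega$. Set $b=1/\rho$ and $m=1/(\rho c^2)$, and let $L=-m^{-1}\div b\nabla$ be the self-adjoint operator in $L^2(\R^3,m\,dy)$ with form domain $H^1$. The travel time from $x$ is
\begin{equation}\label{tau}
\tau(y):=\sup\{\psi(y)-\psi(x):\ \psi\text{ Lipschitz on }\R^3,\ c|\nabla\psi|\le1\text{ a.e.}\}.
\end{equation}
For continuous $c$ this is the distance in the metric $c^{-2}dy^2$. We put $\Omega_T:=\Omega\cap\{\tau<T\}$.

In a rough medium, $p(x,\cdot)$ need not be a function. We extend it evenly in time and test it against the space $\W_T$ of real even functions in $C_c^\infty(-T,T)$. Let $\hat\varphi(s)=\int\varphi(t)\cos(st)\,dt$. The domain of $L$ embeds in the bounded continuous functions. Hence, whenever $(1+s^2)\hat\varphi(s)$ is bounded, there is $K_\varphi\in L^2(\R^3)$ with
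\[
\big(\hat\varphi(\sqrt L)f\big)(x)=\int K_\varphi f\,m\,dy,\qquad f\in L^2(\R^3).
\]
Since $p(\cdot,t)=\cos(t\sqrt L)p(\cdot,0)$, the record on $[0,T)$ consists of the numbers
\begin{equation}\label{rep}
p^\varphi:=\int\varphi(t)\,p(x,t)\,dt=\int_\Omega mK_\varphi\,\Im(\varepsilon)|E|^2\,dy,\qquad\varphi\in\W_T .
\end{equation}
These kernels are bounded (Lemma \ref{acoustic}), so \eqref{rep} extends by continuity to initial pressures in $L^1$. We understand it in this sense.

\subsection{Statement of the results}
The dot product on $\C^3$ is bilinear. Let $\PP$ be the orthogonal projection of $L^2(\R^3)^3$ onto the gradient fields. Its compression $\PP_B$ to $L^2(B)^3$ is the Magnetization operator. The spectrum of $\PP_B$ lies in $[0,1]$ and can accumulate only at $1/2$, see \cite{FP}. Therefore the symmetric matrix defined by
\[
\M(\ell)e:=\int_B(\PP_B-\ell)^{-1}e\,dy,\qquad e\in\C^3,
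\]
is meromorphic on the Riemann sphere with $1/2$ removed.

For $J\in L^2(\Omega)^3$, extended by zero, let $\G J$ be the restriction to $\Omega$ of the outgoing solution of
\begin{equation}\label{source}
\curl\curl W-\kappa\epsilon_0W=\kappa J .
\end{equation}
For real $g\in L^\infty(\Omega)$ we set
\begin{equation}\label{F}
F[g]:=g\overline{E_0}+2i\,\G\big(\sigma g\overline{E_0}\big),\qquad
\ell=\ell(z,\omega):=\frac{\epsilon_0(z)}{\epsilon_0(z)-\epsilon_p(\omega)} .
\end{equation}

\begin{theorem}\label{T1}
Assume Hypotheses \ref{H}, and fix $\omega>0$, $T>0$ and $\varphi\in\W_T$. For almost every $z\in\Omega$, as $a\to0$,
\begin{equation}\label{expansion}
p_a^\varphi=p_0^\varphi+a^3\,\Psi_\varphi(z,\omega)+o(a^3),\qquad
\Psi_\varphi:=\Im\big(\epsilon_0\,\M(\ell)E_0\cdot F[mK_\varphi]\big).
\end{equation}
If $c$ and $\rho$ are Lipschitz near a point $z\in\Omega\setminus\Sigma$, then \eqref{expansion} holds at that point with remainder $O(a^{3+\nu})$ for every $\nu<1$.
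\end{theorem}

The second term of $F$ comes from the absorption, throughout the tissue, of the light scattered by the particle. It is nonlocal, and it has the same order as the first. The next theorem says exactly what the functions $mK_\varphi$ determine. A tilde marks the quantities of a second medium.

\begin{theorem}\label{T2}
Let $(c,\rho)$ and $(\tilde c,\tilde\rho)$ satisfy Hypotheses \ref{H}, and let $T>0$.
\begin{enumerate}
\item Let $O\Subset\Omega_T$ be open. Let $\chi\in\W_T$ vanish near $0$ and equal $1$ near $[\inf_O\tau,\sup_O\tau]$. Put $\varphi_k=\chi e^{-k|t|}$ and $Q_k=K_{\varphi_k}/K_{\varphi_l}$, with $l$ large and fixed. Then $Q_k>0$ in $O$ for large $k$, and as $k\to\infty$,
\begin{equation}\label{speed}
-k^{-1}\log Q_k\to\tau\ \text{ uniformly in }O,\qquad
k^{-2}|\nabla\log Q_k|^2\rightharpoonup c^{-2}\ \text{ weakly in }L^1(O).
\end{equation}
\item We have $mK_\varphi=\tilde m\tilde K_\varphi$ a.e. in $\Omega$ for all $\varphi\in\W_T$ if and only if $c=\tilde c$ and $\rho=\tilde\rho$ a.e. in $\Omega_T$.
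\end{enumerate}
\end{theorem}

If $B$ is a body of revolution with axis $n\in\mathbb S^2$, then by symmetry
\[
\M(\ell)=f_1(\ell)\,I+f_2(\ell)\,n\otimes n,
\]
and $f_1,f_2$ do not change when $B$ is rotated. We call $B$ \emph{non-degenerate} if $1,f_1,f_2$ are linearly independent over the rational functions. This condition does not involve the medium, and it is generic.

\begin{proposition}\label{generic}
For a residual set of positive functions $\psi\in C^\infty([-1,1])$, the smooth body $B_\psi=\{|y_3|<1,\ y_1^2+y_2^2<\psi(y_3)^2(1-y_3^2)\}$ is non-degenerate. In particular, there are non-degenerate convex bodies arbitrarily close to a ball.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{T3}
Let $B$ be non-degenerate, let $(\epsilon_0,c,\rho)$ satisfy Hypotheses \ref{H}, and let $T\ge\sup_\Omega\tau$. Let $\mathcal I\subset(0,\infty)$ be any non-empty open interval. For almost every direction $n$ of the axis, the following holds. If $(\tilde\epsilon_0,\tilde c,\tilde\rho)$ is any medium satisfying Hypotheses \ref{H} such that
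\begin{equation}\label{data}
p_a^\varphi-\tilde p_a^\varphi=o(a^3)\quad\text{for all }\varphi\in\W_T,\text{ all }\omega\in\mathcal I\text{ and a.e. }z\in\Omega,
\end{equation}
then $(\epsilon_0,c,\rho)=(\tilde\epsilon_0,\tilde c,\tilde\rho)$ almost everywhere. The same conclusion holds, with no exceptional set, if \eqref{data} holds for six axes whose matrices $n\otimes n$ are linearly independent.

If $T<\sup_\Omega\tau$, then $\Omega\setminus\Omega_T$ has non-empty interior, and changing $c$ and $\rho$ there does not change the record on $[0,T)$.
\end{theorem}

\subsection{Simultaneous determination of $\epsilon_0$, $c$ and $\rho$}
The limit $a\to0$ gives $p_0^\varphi$ and then $\Psi_\varphi$, so no measurement without the particle is needed. The coefficients are then identified in four steps.
\begin{enumerate}
\item We continue $\Psi_\varphi(z,\cdot)$ to complex frequencies. The plasmonic resonances accumulate where $\epsilon_p(\omega)=-\epsilon_0(z)$, while the unknown fields are meromorphic there. This singularity gives $\epsilon_0(z)$.
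\item Once $\epsilon_0$ is known, the linear map $mK_\varphi\mapsto\Psi_\varphi$ is known, and we prove that it is injective.
\item The factor $m$ cancels in $Q_k$, so \eqref{speed} gives $c$.
\item A transport identity in $\Omega$, combined with an $L^1$ estimate outside $\Omega$, identifies $\rho$.
\end{enumerate}
If $\sigma=0$, then $Q_k=\Psi_{\varphi_k}/\Psi_{\varphi_l}$. In that case \eqref{speed} gives $c$ from one frequency, for any shape $B$ and with $\epsilon_0$ unknown.

The closest earlier result is \cite[Theorem 1.1]{GS}, with the reconstruction scheme built on it. It assumes that $c,\rho\in C^\infty$, that geodesics are unique and that $\partial\Omega$ is geodesically convex. Its remainder contains $O(\|\sigma\|_\infty)$, so the particle is visible only if $\sigma$ tends to zero with $a$. The permittivity is obtained up to $O(\|\sigma\|_\infty+\gamma_p)$. In \cite{GS1}, a complex permittivity is recovered for constant sound speed by varying the damping of the particle as well as the frequency. See \cite{TV} for a two-dimensional model and \cite{CGS} for optical measurements. For purely acoustic contrast agents, \cite{SSW} treats constant density, and \cite{SS} treats coefficients of class $C^{17}$ under the same geodesic condition as \cite{GS}.

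Several of our tools come from elsewhere. Small-volume expansions for the Maxwell system go back to \cite{AVV}. The first limit in \eqref{speed} is a resolvent form of Varadhan's formula, proved for measurable coefficients by Norris \cite{No}. Taking weak limits in the equation for the logarithm of a kernel is the method of \cite{HR}. Here we keep the limit of the squared gradient, which gives $c$ itself. Polarization tensors are studied as meromorphic functions in \cite{GH}, and other generic properties of the plasmonic spectrum are proved in \cite{AKMP}.

Theorem \ref{T3} is a uniqueness theorem. Its proof uses analytic continuation and gives no stability estimate. It does not cover spherical particles, and we do not know whether exceptional axes exist. Theorem \ref{T1} concerns fixed $\omega$ and $\gamma_p$, rather than the $a$-dependent tuning allowed in \cite{GS}.

Sections \ref{S2}, \ref{S3} and \ref{S4} prove the three theorems. Section \ref{S5} supplies the facts about the direct problems, and the appendix proves Proposition \ref{generic}.

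\section{Proof of Theorem \ref{T1}}\label{S2}

\begin{lemma}\label{optical}
Assume Hypotheses \ref{H} and let $\omega>0$.
\begin{enumerate}
\item Let $W\in L^2_{loc}$ solve \eqref{source} in an open set where $\epsilon_0$ is Lipschitz. If $J\in W^{1,q}_{loc}$ there for all $q<\infty$, then the same is true of $W$.
\item An $L^2_{loc}$ solution of \eqref{source} with $J=0$ in a connected open subset of $\R^3$ is either zero or non-zero almost everywhere.
\item The field $E_0$ is well defined and non-zero a.e. The operator $\G$ is bounded on $L^2(\Omega)^3$, and $\int J'\cdot\G J=\int J\cdot\G J'$.
\item Both $\G$ and $E_0\in L^2(\Omega)^3$ extend meromorphically to $\omega\in\C$, with no pole on $[0,\infty)$. At $\omega=0$ we have $\G J=V|_\Omega$, where $V\in L^2(\R^3)^3$ is the gradient field with $\PP(\epsilon_0V+J)=0$.
\item If $z\in\Omega\setminus\Sigma$ and $P$ is supported in $D$, then $\|\G P+\epsilon_0(z)^{-1}\PP P\|_{L^2(\Omega)}\le Ca\|P\|_{L^2}$.
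\end{enumerate}
\end{lemma}
\begin{proof} See Subsection \ref{S51}. \end{proof}

Fix $z\in\Omega\setminus\Sigma$ and $\nu\in(0,1)$. By part (1), $E_0$ is of class $C^\nu$ near $z$. Write $\epsilon=\epsilon_0(z)$ and $e=E_0(z)$. Problem \eqref{maxwell} is equivalent to
\[
E_a=E_0+\G P,\qquad P=(\epsilon_p-\epsilon_0)E_a1_D .
\]
Restrict this equation to $D$ and rescale it to $B$. By part (5), its operator is $I-\ell^{-1}\PP_B+O(a)$. The number $\epsilon_p/\epsilon$ is not in $(-\infty,0]$, so $\ell\notin[0,1]$. Thus the equation is uniquely solvable for small $a$. Define
\[
P_0=(\epsilon_p-\epsilon)\,1_B\,(I-\ell^{-1}\PP_B)^{-1}e,\qquad V_0=-\epsilon^{-1}\PP P_0 .
\]
Then $\int P_0=\epsilon\M(\ell)e$ and $V_0=O(|y|^{-3})$ at infinity. Using part (5) again,
\begin{equation}\label{inner}
\|P(z+a\,\cdot)-P_0\|_{L^2(\R^3)}+\|(1_\Omega\G P)(z+a\,\cdot)-V_0\|_{L^2(\R^3)}=O(a^\nu).
\end{equation}

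Put $g=mK_\varphi$ and $W=\G(\sigma g\overline{E_0})$. Formula \eqref{rep} and the symmetry of $\G$ give
\begin{equation}\label{split}
p_a^\varphi-p_0^\varphi=\int_\Omega g\,\big[\Im(P\cdot\overline{E_a})+\sigma|\G P|^2\big]\,dy+2\Re\int_DP\cdot W\,dy .
\end{equation}
Let $z$ be an $L^2$ Lebesgue point of $g$ and $W$. The functions $g(z+a\,\cdot)$ are uniformly bounded and converge to $g(z)$ locally in measure. By \eqref{inner}, the first integral in \eqref{split} is
\[
a^3g(z)\Big[\Im\int P_0\cdot(\bar e+\overline{V_0})+\sigma(z)\|V_0\|_{L^2}^2\Big]+o(a^3).
\]
Since $\int P_0\cdot\overline{V_0}=\int\PP P_0\cdot\overline{V_0}=-\epsilon\|V_0\|_{L^2}^2$, the two terms containing $V_0$ cancel. The bracket therefore equals $\Im(\epsilon\M(\ell)e\cdot\bar e)$. The last term of \eqref{split} is $a^3\Im\big(2i\,\epsilon\M(\ell)e\cdot W(z)\big)+o(a^3)$. This proves \eqref{expansion}.

If $c$ and $\rho$ are Lipschitz near $z$, then so is $g$, by elliptic regularity and Lemma \ref{acoustic}(3). Part (1) then shows that $W$ is of class $C^\nu$ near $z$. As $\int|y||V_0|^2<\infty$, each $o(a^3)$ above is $O(a^{3+\nu})$. \qed

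\section{Proof of Theorem \ref{T2}}\label{S3}

For $k\ge1$ put $e_k(t)=e^{-k|t|}/(2k)$ and $u_k=K_{e_k}$. Since $\hat e_k(s)=(s^2+k^2)^{-1}$, the function $u_k$ is the Green's function:
\[
-\div(b\nabla u_k)+k^2mu_k=\delta_x .
\]
We write $\Ball(y,r)$ for Euclidean balls.

\begin{lemma}\label{acoustic}
Assume Hypotheses \ref{H}.
\begin{enumerate}
\item The function $\tau$ is Lipschitz and comparable to $|y-x|$. It has no local minimum other than $x$, and its level sets have measure zero.
\item With $r=|y-x|$,
\begin{equation}\label{green}
\frac{e^{-Ckr}}{Cr}\le u_k(y)\le\frac{Ce^{-kr/C}}{r},\qquad\int_{\delta<r<2\delta}|\nabla u_k|^2\,dy\le\frac C\delta .
\end{equation}
Also, $e^{-sL}f\to f$ uniformly as $s\to0$ for bounded uniformly continuous $f$.
\item For an even Schwartz function $\varphi$, the kernel $K_\varphi$ is continuous, $\div(b\nabla K_\varphi)=mK_{\varphi''}$, and
\[
\|K_\varphi\|_{H^1}+\|K_\varphi\|_{L^\infty}\le C\|\varphi\|_{W^{4,1}},\qquad\int_{\Ball(x,\delta)}|\nabla K_\varphi|^2=o(\delta)\ \text{ as }\delta\to0 .
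\]
\item If $\varphi\in\W_t$, then $K_\varphi$ vanishes near $\{\tau\ge t\}$. If $f\in H^1$ is supported in $\{\tau\le\delta\}$, then $\cos(t\sqrt L)f$ is supported in $\{\tau\le\delta+|t|\}$.
\end{enumerate}
\end{lemma}
\begin{proof} See Subsection \ref{S52}. \end{proof}

Let $0<t<t_1$, and let $\chi\in\W_{t_1}$ equal $1$ on $[-t,t]$. Put $v_k=K_{\chi e_k}$ and $\psi_k=\chi''e_k+2\chi'e_k'\in\W_{t_1}$. Part (3), applied to $(1-\chi)e_k$ and to $\psi_k$, gives
\begin{equation}\label{trunc}
\begin{gathered}
-\div(b\nabla v_k)+k^2mv_k=\delta_x-mK_{\psi_k},\\
\|u_k-v_k\|_{H^1\cap L^\infty}+\|K_{\psi_k}\|_{L^\infty}\le Ck^4e^{-kt}.
\end{gathered}
\end{equation}
By the spectral theorem, $v_k$ is the $L^2$ limit of the kernels of even mollifications of $\chi e_k$. These mollifications lie in $\W_{t'}$ for some $t'<t_1$. Hence $v_k$ vanishes near $\{\tau\ge t_1\}$. Likewise, if $mK_\varphi=\tilde m\tilde K_\varphi$ in $\Omega$ for all $\varphi\in\W_{t_1}$, then $mv_k=\tilde m\tilde v_k$ in $\Omega$.

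\subsection{The weak eikonal equation}

\begin{lemma}\label{eikonal}
Let $S_k=-k^{-1}\log u_k$. On compact subsets of $\R^3\setminus\{x\}$, we have $S_k\to\tau$ uniformly and $|\nabla S_k|^2\rightharpoonup c^{-2}$ weakly in $L^1$.
\end{lemma}
\begin{proof}
Let $|z-x|>3/k$. The function $U(y)=u_k(z+y/k)/u_k(z)$ is a positive solution in $\Ball(0,3)$ of an equation $\div(b'\nabla U)=m'U$, where $b',m'$ have the same bounds as $b,m$. We apply the Harnack and H\"older estimates \cite[Chapter 8]{GT} and Meyers' estimate \cite{Me}. They give $\alpha>0$, $q>2$ and $C$, independent of $z$ and $k$, such that on $\Ball(0,1)$
\begin{equation}\label{harnack}
U\ge C^{-1},\qquad\|U\|_{C^\alpha}+\|\nabla U\|_{L^q}\le C .
\end{equation}
Now $\nabla S_k(z+y/k)=-\nabla U(y)/U(y)$. Covering by balls of radius $1/k$, we find that away from $x$ the sequence $\nabla S_k$ is bounded in $L^q_{loc}$, and that locally $|S_k(y)-S_k(y')|\le C(|y-y'|+1/k)$.

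Test the equation for $u_k$ with $\phi/u_k$, where $\phi\in C_c^\infty(\R^3\setminus\{x\})$. This gives
\[
\int\big(b|\nabla S_k|^2-m\big)\phi=-\frac1k\int b\nabla S_k\cdot\nabla\phi\longrightarrow0 .
\]
The sequence $b|\nabla S_k|^2$ is bounded in $L^{q/2}_{loc}$ and $q/2>1$, so it converges weakly to $m$ in that space. We may therefore multiply it by the bounded measurable function $1/b$. This proves the second assertion.

By \eqref{green} and the oscillation bound, every subsequence of $S_k$ has a further subsequence converging locally uniformly to some $S$ with $0\le S\le C|y-x|$. Weak lower semicontinuity on each ball gives $c|\nabla S|\le1$ a.e. Hence $S\le\tau$ by \eqref{tau}. Conversely, let $0<t<t_1=\tau(z)$. Then $v_k(z)=0$, so \eqref{trunc} gives $u_k(z)\le Ck^4e^{-kt}$, and $S(z)\ge t$. Thus $S=\tau$.
\end{proof}

We now prove part (1) of the theorem. Modify the cutoff $\chi$ of the statement so that it equals $1$ on $[-t,t]$ for some $t>\sup_O\tau$. The modification is supported in $(-\inf_O\tau,\inf_O\tau)$, so $K_{\varphi_k}=2kv_k$ in $O$. By \eqref{trunc} and Lemma \ref{eikonal}, $v_k/u_k\to1$ exponentially fast in $H^1(O)\cap L^\infty(O)$. In particular $\log K_{\varphi_l}\in H^1(O)\cap L^\infty(O)$ for large $l$. It follows that $k^{-1}\log Q_k+S_k\to0$ in that space, which gives \eqref{speed}.

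\begin{lemma}\label{positive}
If $0<t<T$, there is $\varphi_*\in\W_T$ with $K_{\varphi_*}>0$ on $\{\tau\le t\}$. Consequently, for every $T>0$,
\begin{equation}\label{arrival}
\{\tau<T\}=\bigcup_{\varphi\in\W_T}\{K_\varphi\neq0\}.
\end{equation}
\end{lemma}
\begin{proof}
We have $u_k\ge e^{-k(t+o(1))}$ uniformly on $\{\tau\le t\}$, by \eqref{green} near $x$ and by Lemma \ref{eikonal} elsewhere. Let $\chi\in\W_T$ equal $1$ near $[-t,t]$. By \eqref{trunc}, we can fix $k$ such that
\[
\inf_{\{\tau\le t\}}\min(u_k,1)>\|K_{(1-\chi)e_k}\|_{L^\infty}.
\]
Let $e_{k,s}$ be the convolution of $e_k$ with the heat kernel of $\R$ at time $s$. Its kernel is $e^{-sL}u_k\ge e^{-sL}\min(u_k,1)$, and the right side tends uniformly to $\min(u_k,1)$ as $s\to0$. Also $(1-\chi)e_{k,s}\to(1-\chi)e_k$ in $W^{4,1}$. So $\varphi_*=\chi e_{k,s}$ works for small $s$. Together with Lemma \ref{acoustic}(4), this gives \eqref{arrival}.
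\end{proof}

\subsection{Determination of the density}
Assume that $mK_\varphi=\tilde m\tilde K_\varphi$ a.e. in $\Omega$ for all $\varphi\in\W_T$. By continuity, $K_\varphi$ and $\tilde K_\varphi$ have the same sign and comparable size on $\overline\Omega$. Hence \eqref{arrival}, used for all times up to $T$, gives $\min(\tau,T)=\min(\tilde\tau,T)$ on $\overline\Omega$. Since $Q_k=\tilde Q_k$, part (1) gives $c=\tilde c$ a.e. in $\Omega_T$. It remains to prove that $\rho=\tilde\rho$ there.

\medskip
\emph{Step 1. A transport identity.}
Fix $0<t<t_1<T$. Choose $\varphi_*\in\W_T$ such that $K_*=K_{\varphi_*}$ is positive on $\{\tau\le t_1\}$. Let $\delta_0>0$ be a lower bound for $K_*$ and $\tilde K_*$ on $\overline\Omega\cap\{\tau\le t_1\}$. Define on $\R^3$
\[
\eta=\frac1{\max(K_*,\delta_0)},\qquad\theta=\eta\max(\tilde K_*,\delta_0),\qquad Y=b\nabla\log\theta .
\]
The functions $\eta$ and $\theta$ are continuous, lie between positive constants, and have gradients in $L^2$. Moreover $\int_{\Ball(x,\delta)}|Y|^2=o(\delta)$. Almost everywhere in $\Omega_{t_1}$,
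\[
\theta=m/\tilde m=b/\tilde b=\tilde\rho/\rho .
\]
Let $K$ be either $K_\varphi$ with $\varphi\in\W_T$, or $v_k$. In $\Omega_{t_1}$ we have $\tilde K=\theta K$, and so
\begin{equation}\label{flux}
\tilde b\nabla\tilde K-b\nabla K=KY .
\end{equation}
When the equations for $K$ and $\tilde K$ are subtracted, the terms of order zero cancel in $\Omega$. Thus $\div(KY)=0$ in $\Omega_{t_1}$. In particular $\div(K_*Y)=0$ there. Since $KY=(\eta K)K_*Y$, the product rule gives
\begin{equation}\label{transport}
Y\cdot\nabla(\eta K)=0\quad\text{a.e. in }\Omega_{t_1}.
\end{equation}

Fix $k$, and put $w=\tilde v_k-v_k$, $R=\tilde K_{\psi_k}-K_{\psi_k}$ and $\Omega^e=\R^3\setminus\overline\Omega$. Both $w$ and $R$ are supported in a compact set independent of $k$. The functions $v_k$ and $\tilde v_k$ vanish near $\Omega\setminus\Omega_{t_1}$. Hence $w=(\theta-1)v_k$ in all of $\Omega$, and \eqref{flux} and \eqref{transport} hold in all of $\Omega$ for $K=v_k$. Let $b_\infty,m_\infty$ be the exterior values of $b,m$. The Dirac masses in \eqref{trunc} cancel, and we obtain
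\begin{equation}\label{difference}
\int_{\Omega^e}\big[b_\infty\nabla w\cdot\nabla\phi+m_\infty(k^2w+R)\phi\big]+\int_\Omega v_kY\cdot\nabla\phi=0 .
\end{equation}
This holds for $\phi\in C_c^\infty(\R^3)$, and by density for $\phi\in H^1$ vanishing near $x$.

\medskip
\emph{Step 2. The singularity at the receiver.}
We claim that, as $\delta\to0$,
\begin{equation}\label{noflux}
\int_{\Omega\cap\Ball(x,\delta)}|v_kY|=o(\delta),\qquad\int_{\Omega^e\cap\{\delta<|y-x|<2\delta\}}|\nabla w|=o(\delta).
\end{equation}
The first estimate follows from $|v_k|\le C/|y-x|$ and the Cauchy--Schwarz inequality.

For the second, put $w_\delta(y)=\delta w(x+\delta y)$. By \eqref{green} and \eqref{trunc},
\[
|w_\delta|\le C/|y|,\qquad\int_{r<|y|<2r}|\nabla w_\delta|^2\le C/r\quad(r>0).
\]
So $w_\delta$ is bounded in $W^{1,q}_{loc}(\R^3)$ for $1<q<3/2$. Let $w_0$ be a weak limit point. The indicator functions of $(\Omega^e-x)/\delta$ converge a.e. to that of an open half-space $\Pi$. Use $\phi((\cdot-x)/\delta)$ in \eqref{difference}. By the first estimate, the limit is
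\[
\int_\Pi\nabla w_0\cdot\nabla\phi=0\qquad\text{for all }\phi\in C_c^\infty(\R^3).
\]
The even reflection of $w_0|_\Pi$ is therefore harmonic in $\R^3$. It tends to zero at infinity, so $w_0=0$ in $\Pi$. On compact subsets of $\Pi$ we also have $\Delta w_\delta\to0$ uniformly, and hence $\nabla w_\delta\to0$ uniformly. The $L^2$ bound controls the remaining thin layer near $\partial\Pi$. Thus the integral of $|\nabla w_\delta|$ over $\{1<|y|<2\}\cap(\Omega^e-x)/\delta$ tends to zero. This is the second estimate.

\medskip
\emph{Step 3. An $L^1$ estimate in the exterior.}
We argue as in the proof of Kato's inequality, but with the weight $\eta$. Let $\beta_j(s)=\max(-1,\min(js,1))$. In $\Omega$ we have $\eta w=(\theta-1)\eta v_k$, so \eqref{transport} gives
\[
v_kY\cdot\nabla\beta_j(\eta w)=\beta_j'(\eta w)\,\eta v_k^2\,b|\nabla\theta|^2/\theta\ge0 .
\]
In $\Omega^e$,
\[
\nabla w\cdot\nabla\beta_j(\eta w)\ge-\beta_j'(\eta w)\frac{w^2|\nabla\eta|^2}{4\eta}\ge-\frac Cj|\nabla\eta|^2 .
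\]
Let $\xi_\delta$ be a cutoff with values in $[0,1]$, equal to $0$ on $\Ball(x,\delta)$ and to $1$ outside $\Ball(x,2\delta)$, with $|\nabla\xi_\delta|\le C/\delta$. Take $\phi=\xi_\delta\beta_j(\eta w)$ in \eqref{difference}. By \eqref{noflux}, the terms containing $\nabla\xi_\delta$ vanish as $\delta\to0$. We get $\int_{\Omega^e}(k^2w+R)\beta_j(\eta w)\le C/j$. Letting $j\to\infty$,
\begin{equation}\label{L1}
k^2\int_{\Omega^e}|w|\le\int_{\Omega^e}|R|\le Ck^4e^{-kt},
\end{equation}
where the last constant is independent of $k$.

\medskip
\emph{Step 4. The boundary values of $\theta$.}
Let $y_0\in\partial\Omega\setminus\{x\}$ with $\tau(y_0)<t$. By Lemma \ref{eikonal}, $u_k(y_0)=e^{-k(\tau(y_0)+o(1))}$. So \eqref{trunc} and $\tilde v_k(y_0)=\theta(y_0)v_k(y_0)$ imply $\tilde u_k(y_0)/u_k(y_0)\to\theta(y_0)$. Applying \eqref{harnack} to both media, we find for $|y|<1$
\[
\frac{w(y_0+y/k)}{u_k(y_0)}=\theta(y_0)-1+O(|y|^\alpha)+o(1).
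\]
The set $\Omega^e$ has density $1/2$ at $y_0$. If $\theta(y_0)\ne1$, it follows that $\int_{\Omega^e}|w|\ge C^{-1}k^{-3}u_k(y_0)$ for large $k$, which contradicts \eqref{L1}. By continuity, $\theta=1$ on all of $\partial\Omega\cap\{\tau<t\}$.

\medskip
\emph{Step 5. The interior values of $\theta$.}
Let $\varphi\in\W_t$. The function $\eta K_\varphi\log\theta$ is continuous, belongs to $H^1$, and vanishes on $\partial\Omega_{t_1}$. It is therefore an admissible test function for $\div(K_\varphi Y)=0$ in $\Omega_{t_1}$. With \eqref{transport}, this gives
\[
\int_{\Omega_{t_1}}\eta K_\varphi^2\,b\,|\nabla\log\theta|^2=0 .
\]
By \eqref{arrival}, $\theta$ is constant on each component of $\Omega_t$. Consider a point where $\tau$ attains its minimum over the closure of such a component. There $\tau<t$, and the point lies on $\partial\Omega$ because $\tau$ has no local minimum in $\Omega$. By Step 4 the constant is $1$. Since $t<T$ was arbitrary, $\rho=\tilde\rho$ a.e. in $\Omega_T$.

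\subsection{The converse}
Suppose that the coefficients agree in $\Omega_T$, and hence in $\{\tau<T\}$. Choose smooth $f_j\ge0$ with $\int mf_j=1$, supported in $\{\tau\le1/j\}$. By Lemma \ref{acoustic}(4), $\cos(t\sqrt L)f_j$ is a finite-energy solution of both wave equations for $|t|<T-1/j$. So for $\varphi\in\W_T$ and large $j$ we have $\hat\varphi(\sqrt L)f_j=\hat\varphi(\sqrt{\tilde L})f_j$. By self-adjointness, the two sides converge weakly in $L^2$ to $K_\varphi$ and $\tilde K_\varphi$. These kernels are thus equal, and they are supported where $m=\tilde m$. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

The assertion about $T<\sup_\Omega\tau$ follows from \eqref{rep} and Theorem \ref{T2}(2). From now on $T\ge\sup_\Omega\tau$.

\subsection{Continuation in the frequency}
For a function $f$ of a complex variable, write $f^*(s)=\overline{f(\bar s)}$. Replacing $\overline{E_0}$ by $E_0^*$ in \eqref{F} extends $F[g]$ to a meromorphic $L^2(\Omega)^3$-valued function of $\omega\in\C$.

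These extensions can be evaluated at almost every $z$. Indeed, after multiplication by a scalar entire function, each becomes a series $\sum a_j\omega^j$ with $\sum\|a_j\|_{L^2}r^j<\infty$ for all $r$. Then $\sum a_j(z)\omega^j$ is entire for a.e. $z$. For such $z$ put $\epsilon=\epsilon_0(z)$ and
\begin{equation}\label{h}
\begin{gathered}
h_n[g](\omega)=\epsilon\big(f_1(\ell)X_1+f_2(\ell)X_2\big),\\
X_1=E_0\cdot F[g],\qquad X_2=(n\cdot E_0)(n\cdot F[g]).
\end{gathered}
\end{equation}
With $h=h_n[mK_\varphi]$, we have $2i\Psi_\varphi=h-h^*$ for $\omega>0$. The Lorentz model can be rewritten as
\begin{equation}\label{inverse}
\Big(\omega+\frac{i\gamma_p}2\Big)^2=\omega_0^2-\frac{\gamma_p^2}4-\frac{\epsilon_\infty\omega_p^2}{\epsilon_p-\epsilon_\infty},\qquad\epsilon_p=\epsilon\Big(1-\frac1\ell\Big).
\end{equation}
The function $h_n[g]$ is meromorphic except where $\ell=1/2$, that is, where $\epsilon_p=-\epsilon$. At this value, the right side of \eqref{inverse} has positive real part and non-positive imaginary part. So one root, which we call $\omega_z$, lies in the open fourth quadrant, and the other lies in the open left half-plane. In particular:
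\begin{itemize}
\item $h_n[g]^*$ is meromorphic in the whole fourth quadrant;
\item $h_n[g]$ is meromorphic there, except possibly at $\omega_z$;
\item $\ell$ is a local holomorphic coordinate near $\omega_z$.
\end{itemize}
Neither $f_1$ nor $f_2$ is meromorphic at $1/2$, since it would then be rational.

\begin{lemma}\label{separate}
Let $\Im\epsilon>0$, and let $X_1,X_2$ be meromorphic in $\C$. If $f_1(\ell)X_1+f_2(\ell)X_2$ is meromorphic at $\omega_z$, then $X_1\equiv X_2\equiv0$.
\end{lemma}
\begin{proof}
If one $X_j$ vanishes identically, so does the other. Suppose that neither does, and let $r$ be $X_2/X_1$ written in the coordinate $\ell$ near $1/2$. Then $f_1+rf_2$ is meromorphic at $1/2$. Since $f_j^*=f_j$, so is $f_1+r^*f_2$, and hence so is $(r-r^*)f_2$. This forces $r=r^*$.

The right side of \eqref{inverse} is a M\"obius function of $\ell$. Its zero and its pole both occur at positive real values of $\epsilon_p$, because $\gamma_p<2\omega_0$. At such values $\Im\ell<0$. Therefore the local inverse $\omega(\ell)$ extends holomorphically to a neighbourhood of the closed upper hemisphere of the Riemann sphere, and $r$ extends meromorphically there. By reflection, $r$ is meromorphic on the whole sphere, so it is rational. Then $f_1+rf_2$ is also meromorphic on the whole sphere, and is rational. This contradicts non-degeneracy.
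\end{proof}

\subsection{Choice of the axis}
Fix $\omega_1>0$ and a ball $O\subset\Omega$. The function $\tau$ is not constant on $O$, so we can choose $t$ with $\inf_O\tau<t<\sup_O\tau$. By \eqref{arrival}, there is $\varphi_O\in\W_t\subset\W_T$ such that $g=mK_{\varphi_O}$ is not identically zero in $O$. This function vanishes on the non-empty open set $O\cap\{\tau>t\}$.

We claim that $F[g]$ does not vanish a.e. in $O$ at the frequency $\omega_1$. Otherwise $g\overline{E_0}=-2i\G(\sigma g\overline{E_0})$ in $O$, and \eqref{source} gives
\[
\curl\curl(g\overline{E_0})=\kappa(\epsilon_0-2i\sigma)g\overline{E_0}=\kappa\,\overline{\epsilon_0}\,g\overline{E_0}\quad\text{in }O .
\]
Thus $gE_0$ is a non-trivial solution of the homogeneous Maxwell system in $O$ that vanishes on an open subset. This contradicts Lemma \ref{optical}(2). Hence the set $A_O\subset O$ on which both $E_0$ and $F=F[g]$ are non-zero at $\omega_1$ has positive measure.

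Take $z\in A_O$, outside the null set discarded above. Suppose that $h_n[g]$ and $h_{n'}[g]$ are both meromorphic at $\omega_z$. Subtracting them in \eqref{h} shows that $X_2$ is the same function for the two axes. If this happened for six axes with independent matrices $n\otimes n$, then $E_0\otimes F+F\otimes E_0$ would be a multiple of the identity at $\omega_1$. This is impossible, since that matrix is non-zero and has rank at most two. Therefore
\begin{equation}\label{six}
\text{for one of any six such axes, $h_n[g]$ is not meromorphic at $\omega_z$.}
\end{equation}
Let $N_O$ be the set of axes $n$ for which $h_n[g]$ is meromorphic at $\omega_z$ for a.e. $z\in A_O$. By \eqref{six}, the matrices $n\otimes n$ with $n\in N_O$ do not span the symmetric matrices. So $N_O$ lies in the zero set of a non-zero quadratic form, and has measure zero in $\mathbb S^2$.

We exclude the union of the sets $N_O$ over the balls with rational centre and radius. This null set does not depend on the second medium.

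\subsection{Determination of the permittivity}
By Theorem \ref{T1}, assumption \eqref{data} gives $p_0^\varphi=\tilde p_0^\varphi$ and $\Psi_\varphi=\tilde\Psi_\varphi$. Put $h=h_n[mK_\varphi]$ and $\tilde h=\tilde h_n[\tilde m\tilde K_\varphi]$. Using the rational frequencies in $\mathcal I$ and the identity theorem, we obtain for each $\varphi\in\W_T$ and a.e. $z$
\begin{equation}\label{identity}
h-h^*\equiv\tilde h-\tilde h^* .
\end{equation}
Thus $h-\tilde h$ is meromorphic in the fourth quadrant.

Take $\varphi=\varphi_O$ for a rational ball $O$. As $n\notin N_O$, there is $z\in O$ at which \eqref{identity} holds and $h$ is not meromorphic at $\omega_z$. If six axes are used, \eqref{six} gives such a point for one of them. Then $\tilde h$ is not meromorphic at $\omega_z$ either. Hence $\tilde\omega_z=\omega_z$, and
\[
\tilde\epsilon_0(z)=-\epsilon_p(\omega_z)=\epsilon_0(z).
\]
These points are dense in $\Omega$. By continuity, $\epsilon_0=\tilde\epsilon_0$ in $\Omega\setminus(\Sigma\cup\tilde\Sigma)$.

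\subsection{Removal of the nonlocal term}
The two media now have the same $E_0$, $\G$ and $\ell$. Fix $\varphi\in\W_T$ and put $g=mK_\varphi-\tilde m\tilde K_\varphi$. By \eqref{identity}, $h_n[g]=h_n[g]^*$, so $h_n[g]$ is meromorphic at $\omega_z$. Lemma \ref{separate} shows that, for every $\omega>0$,
\[
E_0\cdot F[g]=0\quad\text{a.e. in }\{\sigma>0\}.
\]
Multiply by $\sigma g$ and integrate. With $J=\sigma g\overline{E_0}$ and $N=\int\sigma g^2|E_0|^2$, this gives
\[
N+2i\int\bar J\cdot\G J=0 .
\]
Let $V$ be the gradient field with $\PP(\epsilon_0V+J)=0$, so that $\int\bar J\cdot V=-\int\overline{\epsilon_0}|V|^2$. We have $\|J\|_{L^2}^2\le\|\sigma\|_\infty N$, and $\G$ is holomorphic at $\omega=0$. By Lemma \ref{optical}(4), for small $\omega>0$,
\[
\Big|N-2i\int_{\R^3}\overline{\epsilon_0}\,|V|^2\Big|\le C\omega N .
\]
The imaginary part gives $\int\Re\epsilon_0\,|V|^2\le C\omega N$, and then the real part gives $N\le C'\omega N$. So $N=0$ for small $\omega$. Since $E_0\ne0$ a.e., we conclude that $\sigma g=0$.

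It follows that $F[g]=g\overline{E_0}$ for every $\omega>0$, and therefore
\[
g\,\Im\big(\epsilon_0\M(\ell)E_0\cdot\overline{E_0}\big)=0\quad\text{a.e. in }\Omega .
\]
Where $\sigma=0$, we have $\epsilon_0>0$ and $\Im\ell>0$. There $\Im(\M(\ell)e\cdot\bar e)=\Im\ell\,\|(\PP_B-\ell)^{-1}e\|^2>0$ for $e\ne0$. So $g=0$ a.e. on $\{\sigma=0\}$ as well.

Theorem \ref{T2}(2) now gives $c=\tilde c$ and $\rho=\tilde\rho$ a.e. in $\Omega_T$. The remaining set $\Omega\setminus\Omega_T$ is contained in $\{\tau=T\}$, which has measure zero. \qed

\section{Well-posedness and properties of the kernels}\label{S5}

\subsection{The electromagnetic problem: proof of Lemma \ref{optical}}\label{S51}
(1) The equation gives
\[
\div W=-\epsilon_0^{-1}(\nabla\epsilon_0\cdot W+\div J),\qquad\Delta W=\nabla\div W-\kappa(\epsilon_0W+J).
\]
Hence $W\in L^q_{loc}$ implies $W\in W^{1,q}_{loc}$. We iterate using the Sobolev embedding.

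(2) Suppose first that $\epsilon_0$ is Lipschitz. Then $H=\curl W$ belongs to $W^{2,q}_{loc}$ for all $q<\infty$, and
\[
-\Delta H=\kappa\epsilon_0H+\epsilon_0^{-1}\nabla\epsilon_0\times\curl H .
\]
If $W$ vanishes on a set of positive measure, then $H$ vanishes a.e. on that set. At a density point $y$, the Caccioppoli and Sobolev inequalities give $\int_{\Ball(y,r)}|H|^2\le o(1)\int_{\Ball(y,2r)}|H|^2$, as in \cite{FG}. So $H$ has a zero of infinite order. By Aronszajn's theorem \cite{Ar}, a vector function with $|\Delta H|\le C(|H|+|\nabla H|)$ and such a zero vanishes on the whole connected set. Thus $W=(\kappa\epsilon_0)^{-1}\curl H=0$.

Now suppose that $W$ vanishes on one side of a small piece of $\Sigma\cup\partial\Omega$. Following \cite{BCT}, replace $\epsilon_0$ on that side by a Lipschitz extension from the other side. The equation still holds, so $W$ vanishes on both sides. Connectedness finishes the proof.

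(3) and (4). Put $\epsilon_1=\epsilon_0-\epsilon_\infty$, $k_0=\omega\sqrt{\mu\epsilon_\infty}$ and $\Phi_{k_0}(y)=e^{ik_0|y|}/(4\pi|y|)$. For the homogeneous medium, the solution operator is
\[
\G_\infty=-\epsilon_\infty^{-1}\PP+\mathcal K,
\]
where $\mathcal K$ is convolution with $\epsilon_\infty^{-1}\big(k_0^2\Phi_{k_0}I+\nabla^2(\Phi_{k_0}-\Phi_0)\big)$. This kernel is $O(1/|y|)$, is entire in $\omega$, and vanishes at $\omega=0$. So $\mathcal K$ is an entire family of compact operators on $L^2(\Omega)^3$.

With $\mathcal A=I-\G_\infty\epsilon_1$, the Lippmann--Schwinger equations are $\mathcal AE_0=E^i$ and $\mathcal A\G=\G_\infty$. At $\omega=0$, the equation $\mathcal AW=f$ means that $W=f+V|_\Omega$, where $V$ is a gradient field with $\PP(\epsilon_0V+\epsilon_1f)=0$. This problem is uniquely solvable by the Lax--Milgram lemma. Substitution also verifies the stated formula for $\G$ at $\omega=0$.

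For $\omega>0$, an element of $\ker\mathcal A$ extends to an outgoing solution without source. Since $\sigma\ge0$, Rellich's lemma shows that it vanishes outside a ball, and by (2) it is zero. The Fredholm alternative and the analytic Fredholm theorem now give invertibility on $[0,\infty)$ and the meromorphic extension.

Symmetry follows from that of $\G_\infty$ and from $(I-\G_\infty\epsilon_1)^{-1}\G_\infty=\G_\infty(I-\epsilon_1\G_\infty)^{-1}$. Finally, $E_0\not\equiv0$ in $\Omega$ because $\mathcal AE_0=E^i$, so $E_0\ne0$ a.e. by (2).

(5) Let $V=-\epsilon_0(z)^{-1}\PP P$. Since $\PP V=V$,
\[
\mathcal AV-\G_\infty P=\epsilon_\infty^{-1}\PP\big((\epsilon_0-\epsilon_0(z))V\big)-\mathcal K(\epsilon_1V+P)\quad\text{in }\Omega .
\]
We have $|\epsilon_0(y)-\epsilon_0(z)|\le C|y-z|$ on $\R^3$, with $C$ depending on $z$. Moreover $\|V\|_{L^2}\le C\|P\|_{L^2}$, and $|V(y)|\le Ca^{3/2}|y-z|^{-3}\|P\|_{L^2}$ for $|y-z|\ge Ca$. So the first term has norm at most $Ca\|P\|_{L^2}$. The operator $\mathcal K$ maps $L^{6/5}(\Omega)$ to $L^2(\Omega)$, and $\PP$ is bounded on $L^{6/5}$. So the second term has norm at most $C\|P\|_{L^{6/5}}\le Ca\|P\|_{L^2}$. It remains to apply $\mathcal A^{-1}$. \qed

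\subsection{The acoustic problem: proof of Lemma \ref{acoustic}}\label{S52}
(1) Call $\psi$ admissible if it satisfies the constraints in \eqref{tau}. Admissibility is preserved by maxima and by locally uniform limits, so $\tau$ is admissible. Clearly $|y-x|/\sup c\le\tau(y)\le|y-x|/\inf c$.

Let $0<r<|z-x|$, and let $\tau_0$ be the minimum of $\tau$ on the closure of $\Ball(z,r)$. In this ball, replace $\tau$ by $\max\big(\tau,\tau_0+(r-|y-z|)/\sup c\big)$. The new function is admissible and vanishes at $x$, so it is at most $\tau$. Hence
\[
\tau_0\le\tau(z)-r/\sup c .
\]
This excludes a local minimum at $z$. It also shows that $\Ball(z,2r)$ contains a ball of radius comparable to $r$ on which $\tau<\tau(z)$. So level sets have no density points.

(2) For bounded measurable $b$ and $m$ with positive lower bounds, $e^{-sL}1=1$, and the heat kernel lies between $C^{-1}s^{-3/2}e^{-C|y-y'|^2/s}$ and $Cs^{-3/2}e^{-|y-y'|^2/(Cs)}$, see \cite{SC}. This gives the uniform convergence. Integration against $e^{-k^2s}$ gives the pointwise bounds for $u_k$. The gradient bound is then Caccioppoli's inequality.

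(3) By the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT}, in dimension three the domain of $L$ embeds in $H^1\cap L^\infty\cap C^\alpha$. The definition of the kernel gives $K_\varphi=(1+L)\hat\varphi(\sqrt L)u_1$. Therefore $LK_\varphi=-K_{\varphi''}$ and
\[
\|(1+L)K_\varphi\|_{L^2}\le C\sup_s(1+s^2)^2|\hat\varphi(s)|\le C\|\varphi\|_{W^{4,1}} .
\]
Caccioppoli's inequality for $K_\varphi-K_\varphi(x)$ bounds the integral over $\Ball(x,\delta)$ by $C(\delta^{1+2\alpha}+\delta^5)$.

(4) Let $p$ be a finite-energy wave, let $\psi$ be admissible, and let $\zeta\ge0$ be a smooth non-increasing function that is constant near $\pm\infty$. Since $b|\nabla\psi|\le\sqrt{bm}$,
\[
\frac d{ds}\int\zeta(\psi+s)\big(mp_s^2+b|\nabla p|^2\big)=\int\zeta'(\psi+s)\big(mp_s^2+b|\nabla p|^2-2bp_s\nabla p\cdot\nabla\psi\big)\le0 .
\]
The computation is valid for regular data, and the monotonicity extends by density. The choice $\psi=-\tau$ gives the second assertion. The choice $\psi=\tau$ shows that a wave starting in a compact subset of $\{\tau>t'\}$ vanishes near $x$ for $|s|\le t'$. By the definition of $K_\varphi$, this kernel vanishes on $\{\tau>t'\}$ whenever $\varphi$ is supported in $[-t',t']$. \qed

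\section{Appendix. Non-degenerate shapes are generic}

We prove Proposition \ref{generic} by a variant of Kronecker's criterion for rationality. For a bounded set of revolution $B$ with axis $\mathbf e_3$, define the moments
\[
s_j=\int_B\PP_B^j\mathbf e_3\cdot\mathbf e_3,\qquad s_j'=\int_B\PP_B^j\mathbf e_1\cdot\mathbf e_1 .
\]
For $|\ell|>1$ we have $f_1+f_2=-\sum s_j\ell^{-j-1}$ and $f_1=-\sum s_j'\ell^{-j-1}$. Let $\Delta_N(B)$ be the determinant with rows
\[
(s_i,\dots,s_{i+N-1},s_i',\dots,s_{i+N-1}'),\qquad0\le i<2N .
\]
If $B$ is degenerate, there are polynomials $q_1,q_2$, not both zero and of degree less than some $N$, such that $q_1(f_1+f_2)+q_2f_1$ is a polynomial. The coefficients of $\ell^{-1},\dots,\ell^{-2N}$ then vanish, so $\Delta_N(B)=0$. By Baire's theorem, it suffices to show that each set $\{\psi:\Delta_N(B_\psi)\ne0\}$ is open and dense among the positive smooth functions.

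\emph{The set is not empty.} On a prolate spheroid, the constant fields $\mathbf e_3$ and $\mathbf e_1$ are eigenfunctions of the Magnetization operator. The eigenvalues are the classical depolarization factors $\lambda$ and $\lambda'=(1-\lambda)/2$, and $\lambda$ ranges over $(0,1/3)$ with the aspect ratio. Take $N$ coaxial spheroids of unit volume with distinct factors $\lambda_1,\dots,\lambda_N$. As their mutual distances tend to infinity, the off-diagonal blocks of the Magnetization operator of their union tend to zero in norm. The moments therefore tend to $\sum_i\lambda_i^j$ and $\sum_i(\lambda_i')^j$.

The limiting determinant is not zero. Indeed, a null vector gives polynomials $q_1,q_2$ of degree less than $N$ with
\[
\sum_iq_1(\lambda_i)\lambda_i^j+\sum_iq_2(\lambda_i')(\lambda_i')^j=0,\qquad0\le j<2N .
\]
The $2N$ nodes are distinct, so $q_1(\lambda_i)=q_2(\lambda_i')=0$ for all $i$, and $q_1=q_2=0$.

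Thus $\Delta_N\ne0$ for some union of coaxial spheroids. A dilation multiplies all moments by the same factor, so we may place this union in $\{|y_3|<1\}$. Its indicator function is then an $L^1$ limit of indicator functions of bodies $B_\psi$. The corresponding multiplication operators on $L^2$ converge strongly, so the moments converge. Hence $\Delta_N(B_{\psi_N})\ne0$ for some smooth positive $\psi_N$.

\emph{The set is open and dense.} Extend $\psi$ by constants outside $[-1,1]$, and write $y=(y',y_3)$. The map
\[
\Theta(y)=\Big(y'+\frac{(\psi(y_3)-1)\,y'}{\max(1,|y'|)},\ y_3\Big)
\]
is bi-Lipschitz on $\R^3$, is affine in $\psi$, and takes the unit ball onto $B_\psi$. Put $\mathcal J=(\det D\Theta)^{1/2}$ and $A=\mathcal J\,(D\Theta)^{-\top}$. The unitary map $f\mapsto\mathcal J\,f\circ\Theta$ takes $e1_{B_\psi}$ to $\mathcal Je1_{\Ball(0,1)}$. It takes the gradient fields onto their image under $A$, so it conjugates $\PP$ to
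\[
A\PP\,(\PP A^\top A\PP)^{-1}\PP A^\top,
\]
where the inverse is taken on the gradient fields. Consequently $\Delta_N(B_\psi)$ is real analytic on the positive functions in $W^{1,\infty}(-1,1)$. This gives openness. On the segment from any $\psi$ to $\psi_N$, the determinant is analytic and not identically zero, so it has only finitely many zeros. This gives density. \qed

\end{document}
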